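\documentclass{article}
\usepackage{amsmath,amssymb,times}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}{}^{\,p}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nobreak}
\newcommand{\stm}[1]{\medskip{\sc #1}}
\newcommand{\pf}[1]{\medskip{\bf #1}}
\newcommand{\eop}{\qquad$\square$\medskip}
\begin{document}

\begin{center}
{\bf Breakdown Properties of the Simultaneous $M$-Estimators\\
of Multivariate Location and Scatter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Summary}\smallskip

An $M$-estimator of scatter about a fixed center in $\R^p$ has breakdown point
$\min\{1/K,1-p/K\}$, where $K$ is the limit of its $\psi$-function. This paper
removes the assumption of a fixed center. The exact breakdown point of the
simultaneous $M$-estimators of location and scatter is found for general weight
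functions, at every distribution that gives no mass to hyperplanes. The
fixed-center formula remains true for all $t$ weights. It fails for Huber's
weights, where the answer depends on the distribution. The breakdown point of the
Hettmansperger--Randles estimator is evaluated at every unimodal elliptical
distribution. It is always below $1/(p+1)$, and its infimum is $1/(2p)$.
Finally, contrary to a conjecture of Huber, some $M$-estimators have a breakdown
point above $1/(p+1)$ at the normal distribution.

\head{1. Introduction.}

Maronna (1976) introduced the affine equivariant $M$-estimators of location and
scatter and bounded their breakdown point by
\[ \min\{1/K,\;1-p/K\}, \tag{1.1} \]
which never exceeds $1/(p+1)$. He conjectured that (1.1) is exact. Tyler (1986,
Theorem 3.1) proved this for scatter about a fixed center. For a wider class of
estimators Stahel (1981) obtained the bound $1/p$, and Huber (1981, Section 8.9)
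conjectured that the sharp bound for that class becomes $1/(p+1)$ once asymmetric
contamination is allowed.

Much less is known when the center is estimated along with the scatter. The closest
result is that of D\"umbgen and Tyler (2005), who found the value $1/(p+\nu)$ for the
$t$ functionals on $\nu\ge1$ degrees of freedom. These functionals reduce to a pure
scatter problem in dimension $p+1$ (Kent and Tyler, 1991), but that reduction is
special to the $t$ weights (Kent, Tyler and Vardi, 1994). Recent breakdown results,
such as Tyler and Yi (2020) and Nikai, Goto and Tsukuda (2026), concern penalized
estimators whose center is known or is estimated separately.

Here the simultaneous problem is treated for general weights, with no monotonicity
assumptions. Section 3 gives the exact breakdown point and shows that it is the limit
of the finite sample breakdown points (Theorem 3.1). If $K\ge p+1$ and the location
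score does not redescend to zero, then (1.1) is too large at every distribution
considered (Theorem 3.2). Section 4 obtains the best possible lower bound for Huber's
weights (Theorem 4.1), and evaluates the breakdown point of the estimator of
Hettmansperger and Randles (2002) at unimodal elliptical models (Theorem 4.2). Section 5
disproves the conjectured bound $1/(p+1)$ in every dimension $p\ge2$ (Theorem 5.1).
Section 6 notes what remains open.

\head{2. Background.}

{\it 2.1 Simultaneous $M$-estimators.}
Let $p\ge2$. For $t\in\R^p$ and a positive definite $V=(A'A)^{-1}$, write
$z=A(x-t)$ and $s=z'z$. Following Huber (1981), call $(t,V)$ an $M$-estimate at the
distribution $F$ if
\[ \int\Phi\{A(x-t)\}\,dF(x)=0,\qquad
   \Phi(z)=\big(w(s)z,\;u(s)zz'-v(s)I\big). \tag{2.1} \]
The choice of the factor $A$ is immaterial. Maronna's equations are the case
$v\equiv1$. The trace of the second component of $\Phi$ is $\chi(s)=su(s)-pv(s)$.

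\stm{Condition 2.1.}

(i) $w$, $u$ and $v$ are positive and continuous on $[0,\infty)$.

(ii) As $s\to\infty$, the functions $s^{1/2}w(s)$, $\psi(s)=su(s)$ and $v(s)$ have finite
limits $L$, $K$ and $v(\infty)$.

(iii) $K>pv(\infty)$.\medskip

This condition is assumed throughout. It gives $\chi(0)<0<\chi(\infty)$, so we may put
\[ \delta_\infty=\chi(\infty)/\{\chi(\infty)-\min\chi\}. \]
If $v\equiv1$, then $\delta_\infty=1-p/K$. The following extends Maronna's existence
theorem. Hyperplanes are affine, and all lemmas are proved in the appendix.

\stm{Lemma 2.1.} {\it If $F$ gives mass at most $h<\delta_\infty$ to every hyperplane,
then (2.1) has a solution.}\medskip

{\it 2.2 Breakdown.}
Consider the distributions $F=(1-\epsilon)P+\epsilon H$ with $H$ arbitrary.
Breakdown occurs at $\epsilon$ if one of them has no solution, or if their solutions do
not all lie in one compact subset of the parameter space. Thus every solution counts,
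as in Huber (1981) and Tyler (1986). The breakdown point $\delta^*(P)$ is the infimum of
such $\epsilon$. We write $\eta=\epsilon/(1-\epsilon)$ throughout.

For a sample $X$ of size $n$, take $P$ to be its empirical distribution and restrict $H$
to empirical distributions of $m$ points. The least $\epsilon=m/(n+m)$ that gives breakdown
is the finite sample breakdown point $\epsilon^*(X)$ of Donoho and Huber (1983).

As in D\"umbgen and Tyler (2005), $P$ is called {\it smooth} if every hyperplane has
probability zero.

\head{3. The Breakdown Point of $(t,V)$.}

We follow the standardized variable $z$ along a degenerating sequence of solutions,
as Tyler (1986) does for a fixed center. Convex duality then determines how much
contamination each possible limit requires.

Compactify $\R^p$ to $\Rb$ by adding a point $\infty e$ for each unit vector $e$.
Then $\Phi$ extends continuously to $\Rb$, and the convex hull $\CC$ of $\Phi(\Rb)$ is
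compact. For a vector $c$, a symmetric matrix $C$ and a law $Q$ on $\Rb$, define
\[ \varphi_{c,C}(z)=w(s)c'z+u(s)z'Cz-v(s)\tr C,\qquad
   \gamma(Q)=\max_{(c,C)\ne0}\frac{-\int\varphi_{c,C}\,dQ}{\sup_z\varphi_{c,C}(z)} . \]

\stm{Lemma 3.1.} {\it

(i) The origin is interior to $\CC$. The function $\gamma$ is finite, weakly continuous
and orthogonally invariant.

(ii) There is a law $H$ on $\Rb$ with $\int\Phi\,d(Q+\eta H)=0$ if and only if
$\eta\ge\gamma(Q)$.

(iii) Let $0<\theta<1$. For all large $m$, every point of $\theta\CC$ is the average of
$\Phi$ over some $m$ points of $\R^p$.}\medskip

For smooth $P$ and $x\sim P$, let $\partial P$ consist of the laws of

(a) $Bx+b$, where the $p\times p$ matrix $B$ is singular, and

(b) $\infty\,(Bx+b)/|Bx+b|$, where $(B,b)\ne0$.

\noindent
A law of type (a) is carried by a hyperplane. After an orthogonal transformation, this
hyperplane is $z_1=-a$ with $a\ge0$. Call a sequence $(A_k,t_k)$ {\it degenerating} if
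$(t_k,V_k)$ eventually leaves every compact set.

\stm{Lemma 3.2.} {\it Let $P$ be smooth and $P_k\to P$ weakly. If $(A_k,t_k)$ is
degenerating, then the laws of $A_k(x-t_k)$ under $P_k$ have a subsequence converging
to a member of $\partial P$. Every member of $\partial P$ is the limit along some
degenerating sequence that does not depend on $(P_k)$. The set $\partial P$ is compact.}

\stm{Lemma 3.3.} {\it For smooth $P$ there are a nonsingular $B$ and a vector $b$ such
that $U=(Bx+b)/|Bx+b|$ has $EU=0$ and $EUU'=I/p$.}

\stm{Theorem 3.1.} {\it For every smooth $P$,
\[ \delta^*(P)=\min\{\delta_0(P),\,\delta_\infty\}, \]
where
\[ \frac{\delta_0(P)}{1-\delta_0(P)}
  =\inf_{\det B=0,\ b\in\R^p}\ \max_{(c,C)\ne0}\
   \frac{-\int\varphi_{c,C}(Bx+b)\,dP(x)}{\sup_z\varphi_{c,C}(z)} . \tag{3.1} \]
For random samples $X_n$ of size $n$ from $P$, $\epsilon^*(X_n)\to\delta^*(P)$ almost surely.}

\pf{Proof:}
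If $Q$ is of type (b) and $\int\Phi\,d(Q+\eta H)=0$, then taking the trace gives
$\chi(\infty)+\eta\min\chi\le0$, that is, $\epsilon\ge\delta_\infty$. Equality is attained
by taking $Q$ from Lemma 3.3 and $H$ uniform on a sphere, possibly of radius zero,
on which $\chi$ is minimal. Hence $\delta=\min\{\delta_0,\delta_\infty\}$ satisfies
\[ \delta/(1-\delta)=\eta^*:=\min_{Q\in\partial P}\gamma(Q). \tag{3.2} \]
Almost surely, the empirical distributions $P_n$ converge weakly to $P$ and give mass at
most $p/n$ to each hyperplane. We work on this event.

Let $\epsilon<\delta$. By Lemma 2.1, solutions exist under any contamination of $P$ by a
fraction at most $\epsilon$. The same holds for $P_n$ when $n$ is large. If breakdown
occurred at such a fraction for $P$, or for infinitely many $P_n$, we could select a
degenerating sequence of solutions. Lemma 3.2 and the compactness of $\Rb$ would then give
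$\int\Phi\,d(Q+\eta'H)=0$ with $Q\in\partial P$ and $\eta'\le\eta<\eta^*$. This
contradicts Lemma 3.1.ii.

Let $\epsilon>\delta$, and choose $\theta<1$ with $\theta\eta>\eta^*$. Take a minimizer in
(3.2) and the sequence $(A_k,t_k)$ that Lemma 3.2 provides for it. Let $Q_k$ and $Q_{n,k}$
be the laws of $A_k(x-t_k)$ under $P$ and $P_n$. Once $n$ and $k$ are both large, these laws
have $\gamma\le\theta\eta$. With $m=\lceil n\eta\rceil$, the points
\[ -\eta^{-1}\int\Phi\,dQ_k\qquad\mbox{and}\qquad -(n/m)\int\Phi\,dQ_{n,k} \]
therefore lie in $\theta\CC$. By Lemma 3.1.iii, each is an average of $\Phi$ over $m$ points
$z_i$. Contamination at the points $t_k+A_k^{-1}z_i$ makes $(t_k,V_k)$ a solution. Letting
$k\to\infty$ gives breakdown for $P$ at $\epsilon$, and for $X_n$ at
$m/(n+m)\to\epsilon$. \eop

Suppose $v\equiv1$ and $\psi\le K$. With a fixed center only $b=0$ would occur in (3.1). The
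good data would then lie on $z_1=0$, and (2.1) would give
$1=\epsilon\int uz_1^2\,dH\le\epsilon K$. This is the term $1/K$ in (1.1). An estimated center
can be pulled off the hyperplane. The good data then contribute to the scatter in the
direction $z_1$, and less contamination may be needed.

\stm{Theorem 3.2.} {\it Let $v\equiv1$ and let $P$ be smooth.

(i) Put $\kappa=\sup w^2/u$, and let $\epsilon_1$ be the root in $(0,1/K]$ of
$L^2\epsilon^2=\kappa(1-\epsilon)(1-K\epsilon)$. Then
$\delta^*(P)\le\min\{\epsilon_1,1-p/K\}$. In particular, $\delta^*(P)$ is strictly less
than (1.1) whenever $L>0$ and $K\ge p+1$.

(ii) If $w=u=(\nu+p)/(\nu+s)$ with $\nu>0$, then $\delta^*(P)=\min(1,\nu)/(\nu+p)$,
which equals (1.1).}

\pf{Proof:}
(i) Condition 2.1 makes $\kappa$ finite. Suppose there is no breakdown at $\epsilon$, and let
$H$ be a point mass that tends to infinity. Along a subsequence the solutions converge and
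the standardized point tends to some $\infty e$. In the limit, with expectations under $P$,
\[ (1-\epsilon)E\{w\,e'z\}=-\epsilon L,\qquad (1-\epsilon)E\{u\,(e'z)^2\}=1-\epsilon K. \]
So $\epsilon\le1/K$, and the Cauchy--Schwarz inequality gives
$L^2\epsilon^2\le\kappa(1-\epsilon)(1-K\epsilon)$. Thus $\epsilon\le\epsilon_1$. The bound
$1-p/K$ is in Theorem 3.1.

(ii) Here $K=\nu+p$, and (i) gives the upper bound. Let $Q$ be carried by $z_1=-a$, and let
$F=(1-\epsilon)Q+\epsilon H$ satisfy $\int\Phi\,dF=0$. Since $\nu u+su=K$, the trace
equation gives $\int u\,dF=1$. Hence $\int u\,(z_1+a)^2dF=1+a^2$. The integrand vanishes on
the hyperplane and is at most $K(1+a^2/\nu)$ everywhere. So $\epsilon\ge\min(1,\nu)/K$, and
Theorem 3.1 applies. \eop

For $\nu\ge1$, part (ii) recovers the value of D\"umbgen and Tyler (2005).

\head{4. The Cost of Estimating the Center.}

The multivariate form of Huber's Proposal 2 has $w(s)=\min(1,s^{-1/2})$, $u=Kw^2$ and
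$v\equiv1$, with $K>p$. The clipping constant has been absorbed into $V$. In terms of
$\xi=z/\max(1,|z|)$, the equations are
\[ E\xi=0,\qquad E\xi\xi'=I/K. \tag{4.1} \]

The Hettmansperger--Randles estimator solves (4.1) with $\xi=z/|z|$, $K=p$ and
$\det V=1$. By Lemma 3.3 it exists at every smooth distribution. Its equations are undefined
when $F$ has an atom at $t$. For this estimator we therefore count only solutions with
$F\{t\}=0$, and breakdown means that these solutions leave every compact set.

The proof of Theorem 3.1 applies to it with $\Rb$ replaced by the unit sphere, and with
$\Phi=(\xi,p\xi\xi'-I)$ taking values among the pairs of trace zero. Part (iii) of Lemma 3.1
is not needed, since any law on the sphere is an admissible contamination. The pair
$(A,-At)$ now matters only up to a positive factor. Hence $\delta^*/(1-\delta^*)$ is the minimum
of $\gamma$ over the laws of $(Bx+b)/|Bx+b|$ with $B$ singular and $(B,b)\ne0$.

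For both estimators the inner maximum in (3.1) can be computed. Let $\lambda(Q)$ be the
largest eigenvalue of the second moment matrix of $(1,K^{1/2}\xi')'$ under $Q$.

\stm{Lemma 4.1.} {\it For Proposal 2,
\[ 1+\gamma(Q)=\max\{\lambda(Q),\ (1-E_Q|\xi|^2)/(1-p/K)\}. \]
For the Hettmansperger--Randles estimator, $1+\gamma(Q)=\lambda(Q)$.}

\stm{Theorem 4.1.} {\it For Proposal 2 and smooth $P$,
\[ \min\Big\{\frac{K-p+1}{K(K-p+2)},\,1-\frac pK\Big\}\ \le\ \delta^*(P)\ \le\
   \min\Big\{\frac1{K+1},\,1-\frac pK\Big\}. \]
For every $K$, the left side is the infimum of $\delta^*(P)$ over smooth $P$. If $P$ has
bounded support, the right side is attained for all large $K$.}

\pf{Proof:}
The upper bound is Theorem 3.2.i with $L=1$ and $\kappa=1/K$.

For the lower bound, let $Q$ be carried by $z_1=-a$ and let $(1-\epsilon)Q+\epsilon H$
satisfy (4.1). Under $Q$, the variable $f=-\xi_1$ lies in $[0,a]$. Put
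$\mu_j=\epsilon\int\xi_1^j\,dH\le\epsilon$ and $J=K-p+1$. Then
\[ (1-\epsilon)E_Qf=\mu_1,\qquad 1/K=(1-\epsilon)E_Qf^2+\mu_2\le a\mu_1+\mu_2. \tag{4.2} \]
If $a=0$, then $\epsilon\ge1/K$. If $a\ge1$, then $|\xi|=1$ under $Q$, so
$\epsilon\ge1-p/K$. Otherwise $1-|\xi|^2\le(1-a^2)f/a$ under $Q$, because the left side
vanishes unless $\xi=z$. This gives
\[ 1-p/K\le(1/a-a)\mu_1+\epsilon-\mu_2 . \]
Adding the inequality in (4.2) yields $J/K\le\epsilon(1+1/a)$, while (4.2) alone yields
$1/K\le\epsilon(1+a)$. The reciprocals of $1+a$ and $1+1/a$ sum to one. Therefore
$\epsilon\ge J/\{K(J+1)\}$.

Now take $\epsilon=J/\{K(J+1)\}$ and $a=1/J$. Put mass $\epsilon$ at $e_1$ and mass
$J\epsilon$ at $-ae_1$. Spread the remaining mass $(p-1)/K$ uniformly over the points
$\infty e$ with $e\perp e_1$. This law satisfies (4.1). Write it as
$(1-\epsilon)Q+\epsilon H$, where $H$ is the mass at $e_1$, and let
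\[ P_k=qN(0,k^{-2}I)+(1-q)N(0,k^2I),\qquad q=J\epsilon/(1-\epsilon). \tag{4.3} \]
The law of $(-a,x_2,\ldots,x_p)$ under $P_k$ tends to $Q$. Since $\gamma$ is continuous,
$\limsup\delta_0(P_k)\le\epsilon$.

Finally, let $P$ have bounded support. If the law of $Bx+b$, with $B$ singular, has
$\gamma\le1/K$, then $E\min(1,|Bx+b|^2)\le2p/K$. By smoothness this forces $(B,b)\to0$ as
$K\to\infty$. For large $K$ we thus have $\xi=z$ and $f=a$ almost surely. Then (4.2) gives
$1/K\le\epsilon^2/(1-\epsilon)+\epsilon=\eta$, so $\delta_0\ge1/(K+1)$. \eop

It follows that (1.1) holds for Proposal 2 at all smooth $P$ if and only if
$K-p\le(\sqrt5-1)/2$. The term $1/(K+1)$ is the one known for univariate location and scale
(Huber, 1981, Chapter 6).

At an elliptical model the infimum in (3.1) still ranges over off-center and anisotropic
limits. For the Hettmansperger--Randles estimator, the following inequality helps to show that
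these are never better than the symmetric limit.

\stm{Lemma 4.2.} {\it Let $y\ne0$, and let the line $b+\R y$ have distance $a>0$ from the
origin. If $\phi_\pm$ is the angle between $b$ and $b\pm y$, then}
\[ \tfrac12\{(1+\cos\phi_+)^2+(1+\cos\phi_-)^2\}\ge\{1+(1+|y|^2/a^2)^{-1/2}\}^2 . \]

\stm{Theorem 4.2.} {\it For the Hettmansperger--Randles estimator the following hold.

(i) For smooth $P$, $1/(2p)\le\delta^*(P)\le1/(p+1)$. The infimum is $1/(2p)$, even over scale
mixtures of normal distributions.

(ii) Let $P$ be a nonsingular affine image of the law of $x$, where the density of $x$ is a
non-increasing function of $|x|$. Put $R^2=x_1^2+\cdots+x_{p-1}^2$ and
$f=(1+\sigma^2R^2)^{-1/2}$, where $\sigma>0$ is the unique root of
\[ pEf^2+(p-1)Ef=1. \tag{4.4} \]
Then}
\[ \delta^*(P)=\frac{Ef}{1+Ef}<\frac1{p+1}. \]

\pf{Proof:}
(i) After a rotation, each limit law has $0\le-\xi_1\le1$. So (4.2) holds with $a=1$ and
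$K=p$, and gives $\epsilon\ge1/(2p)$. The mixtures (4.3) with $J=1$ show that this is sharp.

For the upper bound take $H=N(ke_1,I)$. Solutions exist by Lemma 3.3. If they stay in a
compact set as $k\to\infty$, then in the limit some unit vector $e$ satisfies
$E_P\,e'\xi=-\eta$ and $E_P(e'\xi)^2+\eta=(1+\eta)/p$. Hence $\eta^2+\eta\le(1+\eta)/p$,
or $\eta\le1/p$.

(ii) By equivariance take $P$ spherical. Put $\tilde x=(x_1,\ldots,x_{p-1})'$ and
$\eta_0=Ef$. Since $f$ is not constant, (4.4) gives $p\eta_0^2+(p-1)\eta_0<1$, so
$\eta_0<1/p$. It also gives
\[ E(1+f)^2=(1+\eta_0)(1+1/p),\qquad E\sigma^2x_j^2f^2=(1+\eta_0)/p\quad(j<p). \tag{4.5} \]
Mix the law of $f\cdot(-1,\sigma\tilde x')'$ with a mass at $e_1$ in the ratio $1:\eta_0$.
The result satisfies (4.1). Hence $\delta^*\le\eta_0/(1+\eta_0)$.

For the converse, every limit law $Q$ is that of $\xi=z/|z|$ with $z=b+B\tilde x$, where
$B$ is now $p\times(p-1)$ and $(B,b)\ne0$. By Lemma 4.1 we must show
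$\lambda(Q)\ge1+\eta_0$. For a unit vector $d\in\R^{p-1}$, let $a_d$ be the distance of
$b+\R Bd$ from the origin.

{\it Case 1: $|Bd|\le\sigma a_d$ for every $d$.} Then $b\ne0$. Put $e=b/|b|$. Apply Lemma 4.2 to
each pair $\pm\tilde x$, with $y=B\tilde x$; if $y=0$, then $e'\xi=1$. This gives
$E(1+e'\xi)^2\ge E(1+f)^2$. The left side is at most $\lambda(Q)(1+1/p)$, so (4.5) settles
this case.

{\it Case 2: $\rho=|Bd|>\sigma a_d$ for some $d$.} Take $d$ as the first axis for $\tilde x$ and
$Bd/\rho$ as the first axis for $z$. A singular value decomposition of the remaining block
gives orthonormal coordinates in which
\[ z_1=\rho x_1+\ell(x_2,\ldots,x_{p-1}),\qquad z_j=\rho_jx_j+b_j\ \ (1<j<p),\qquad z_p=b_p . \]
Here $\ell$ is affine, $\rho_j\ge0$, and $\sum_{j\ge2}b_j^2=a_d^2<\rho^2/\sigma^2$. Let
$M=\{1\}\cup\{j:\rho_j\ge\rho\}$. Write $S_1=\sum_{j\in M}z_j^2$ and
$S_2=\sum_{j\notin M}z_j^2$. Then
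\[ |M|\,\lambda(Q)/p\ \ge\ E\{S_1/(S_1+S_2)\}. \]
We bound the right side from below in two steps.

Given the other coordinates of $\tilde x$, each $x_j$ is symmetric and unimodal. So
$|cx_j+\beta|$ is conditionally stochastically larger than $|\rho x_j|$ whenever $c\ge\rho$.
Apply this first to $j=1$ and then to the other $j\in M$. It shows that replacing $S_1$ by
$\rho^2\sum_{j\in M}x_j^2$ does not increase the expectation.

Next, the ratio is convex and decreasing in $S_2$. Averaging over a simultaneous sign change
of the $x_j$ with $j\notin M$ removes the cross terms from $S_2$, by Jensen's inequality. What
remains is at most $\rho^2\sum_{j\notin M,\,j<p}x_j^2+\rho^2/\sigma^2$. Hence, by (4.5),
\[ E\frac{S_1}{S_1+S_2}\ \ge\ E\frac{\sigma^2\sum_{j\in M}x_j^2}{1+\sigma^2R^2}
   =|M|\,(1+\eta_0)/p. \qquad\square \]

At the normal distribution, $R^2$ is chi-square on $p-1$ degrees of freedom. The breakdown
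point is then about $0.31$ for $p=2$ and $0.24$ for $p=3$. With a known center the same scatter
equation has breakdown point $1/p$ (D\"umbgen and Tyler, 2005). Estimating the center can
therefore cost up to half of the breakdown point.

\head{5. The Bound $1/(p+1)$.}

When $v\equiv1$, Theorem 3.2 gives $\delta^*\le1/(p+1)$, with equality for the Cauchy weights
$\nu=1$. For general $v$ the bound survives in the worst case over $P$, but it fails at the
normal model. The proof is in the appendix.

\stm{Theorem 5.1.} {\it Let $p\ge2$.

(i) For any weights satisfying Condition 2.1, the infimum of $\delta^*(P)$ over smooth $P$ is
at most $1/(p+1)$.

(ii) Let $P$ be a smooth elliptical distribution with moments of all orders. Then there are
weights satisfying Condition 2.1 for which
\[ \delta^*(P)>1/(p+1). \]
They can be chosen with $w$ and $u$ decreasing, $\psi$ increasing, and $v$ monotone in either
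prescribed direction.}\medskip

The weights in (ii) are small perturbations of the Cauchy weights. At
$\epsilon=1/(p+1)$, the Cauchy estimator can degenerate along essentially a one-parameter family
of limits. A single perturbation makes all of these limits require more contamination, unless a
certain function of $R$ has a beta distribution. The moment assumption serves only to exclude
that case.

\head{6. Concluding Remarks.}

With a fixed center, the breakdown point is a function of $K$ and $p$ alone. With an estimated
center it also involves the location weights and the distribution of the good data. In the
examples (4.3) the loss comes from good data with a tight core and a wide halo.

Several questions are not settled here. For Proposal 2 at an elliptical model, Lemma 4.1 leaves a
minimization over $(B,b)$ which has not been reduced to an equation like (4.4). Theorem 5.1 does
not quantify the gain over $1/(p+1)$, so the largest breakdown point attainable at the normal
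model remains unknown. The finite sample breakdown point is determined only in the limit
$n\to\infty$. Lastly, when (2.1) has several solutions, a rule for selecting one of them might do
better than the worst solution.

\head{7. Appendix: Some Proofs.}

We write $b_k=-A_kt_k$. A degenerating sequence has a subsequence of one of two kinds. Either
$(A_k,b_k)\to(B,b)$ with $B$ singular, or $\|(A_k,b_k)\|\to\infty$ and
$(A_k,b_k)/\|(A_k,b_k)\|\to(B,b)\ne0$. In the second case, if $x_k\to x$ and $Bx+b\ne0$, then
$A_kx_k+b_k\to\infty(Bx+b)/|Bx+b|$. The exceptional set $\{Bx+b=0\}$ lies in a hyperplane.

\pf{Proof of Lemma 2.1:}
With $A=V^{-1/2}$, the left side of (2.1) is a continuous map from the open convex parameter set
into a space of the same dimension. Deform $F$ linearly into $N(0,I)$. Then deform the weights
linearly into $w=u=v=1$. The final map has the single zero $(0,I)$, with nonsingular Jacobian.
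By homotopy invariance of the Brouwer degree, it suffices to show that no sequence of zeros
along the homotopy is degenerating. We may assume that the homotopy parameter converges.

For a subsequence of the first kind, the limiting equations hold for $z=Bx+b$. Choose a unit $e$
with $e'B=0$. Then $e'z$ is constant, and the location equation forces $e'z=0$. The scatter
equation gives $Ev=0$, which is impossible.

For a subsequence of the second kind, use Fatou's lemma. On the first part of the homotopy it
gives $\liminf E\chi\ge(1-h)\chi(\infty)+h\min\chi>0$. On the second part, hyperplanes have no
mass and the deformed $\chi$ is at least $\min\{\chi(s),s-p\}$, so again $\liminf E\chi>0$. Both
contradict $E\chi=0$. \eop

\pf{Proof of Lemma 3.1:}
Suppose $\varphi_{c,C}\le0$ everywhere. Its average over the sphere $z'z=s$ is
$\chi(s)\tr C/p$. Since $\chi$ takes both signs, $\tr C=0$. All these averages then vanish, so
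$\varphi_{c,C}\equiv0$ and $(c,C)=0$. Hence the origin is interior to $\CC$. By separation,
$\gamma(Q)$ is the least $\eta\ge0$ with $-\int\Phi\,dQ\in\eta\CC$. Since $\CC$ is the set of all
$\int\Phi\,dH$, parts (i) and (ii) follow.

Part (iii) is a uniform version, for this $\Phi$, of the averaging theorem of Seymour and
Zaslavsky (1984). Let $E_k$ be the set of sums of $k$ elements of $\Phi(\R^p)$, and let $T$ be the
space of pairs of trace zero. The image of the unit sphere under $\Phi$ lies in a translate of
$T$. Its tangent vectors span $T$, because $\varphi_{c,C}$ is constant on the sphere only if
$c=0$ and $C\propto I$. By the inverse function theorem, some $E_{N-1}$ contains a relatively open
subset of a translate of $T$. Adding the image of a short radial segment on which $\chi$ is not
constant shows that $E_N$ contains a ball. Call its center $q$ and its radius $r$.

By Carath\'eodory's theorem and rounding of the weights, every point of $k\CC$ is within a
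distance $r_1$ of $E_k$, where $r_1$ does not depend on $k$. Fix $j$ with $jr>r_1$. Then
$E_{k+jN}\supset k\CC+jq$. For large $k$ the last set contains $(k+jN)\theta\CC$. \eop

\pf{Proof of Lemma 3.2:}
By the extended continuous mapping theorem, the two kinds of subsequence give limits of types (a)
and (b). Conversely, these limits are obtained from $(A_k,b_k)=(B+I/k,\,b)$ and
$(A_k,b_k)=(kB+I,\,kb)$, with $k$ large. Compactness follows by applying the same subsequence
argument to the pairs $(B,b)$, normalized to unit length in type (b). \eop

\pf{Proof of Lemma 3.3:}
Apply Lemma 2.1 with $w=(1+s)^{-1/2}$, $u=K/(1+s)$ and $v\equiv1$, and let $K\downarrow p$. The
solutions satisfy $E(1+s)^{-1}=1-p/K\to0$. They therefore degenerate, with a limit of type (b).
The limiting equations are $EU=0$ and $EUU'=I/p$. If $e'B=0$ for a unit vector $e$, then $e'U$ has
constant sign. It must then vanish, which contradicts the second equation. \eop

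\pf{Proof of Lemma 4.1:}
Suppose $S-\mu\mu'=\sum_j\lambda_jd_jd_j'$ with $\lambda_j\ge0$ and $d_j$ orthonormal. We claim that
some law on the sphere $|\xi|^2=\tr S$ has mean $\mu$ and second moment $S$. This is clear if all
$\lambda_j=0$. Otherwise the line $\mu+\R d_j$ meets the sphere in two points. The law on these
points with mean $\mu$ has variance $\tr S-|\mu|^2=\sum_i\lambda_i$. Mixing these laws with weights
proportional to $\lambda_j$ proves the claim.

The possible moments of $H$ are thus the pairs with $S\ge\mu\mu'$ and $\tr S\le1$. For the
Hettmansperger--Randles estimator the last condition is $\tr S=1$. Equations (4.1) prescribe
$\eta\mu=-E_Q\xi$ and $\eta S=(1+\eta)I/K-E_Q\xi\xi'$. For $\eta>0$, a Schur complement shows that
$S\ge\mu\mu'$ is equivalent to $\lambda(Q)\le1+\eta$. The trace condition reads
$1-E_Q|\xi|^2\le(1+\eta)(1-p/K)$ for Proposal 2, and holds automatically for the other
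estimator. \eop

\pf{Proof of Lemma 4.2:}
Put $r=a/|y|$ and choose planar coordinates with $b=a(1,\beta)$ and $y=a(0,1/r)$. Then
$\cot\phi_\pm=r(1+\beta^2)\pm\beta$. Let
\[ g=\cos\tfrac12(\phi_++\phi_-),\quad h=\cos\tfrac12(\phi_+-\phi_-),\quad l=1-h^2,\quad
   c=r(1+r^2)^{-1/2}. \]
Then $0<g<h\le1$, and the assertion is
\[ (1+gh)^2+(1-g^2)l\ge(1+c)^2. \tag{7.1} \]
Let $D=h^2-g^2=\sin\phi_+\sin\phi_-$ and $\Delta=D^2+h^2l$. Note that $\Delta\le D+l=1-g^2$. The sum
and the difference of the cotangents give $r(1+\beta^2)=g(1-g^2)^{1/2}/D$ and
$\beta^2=h^2l/D^2$. Therefore
\[ r=r_0(1-g^2l/\Delta),\qquad r_0=g(1-g^2)^{-1/2}. \]
As a function of $r$, $c$ is concave, with value $g$ and slope $(1-g^2)^{3/2}$ at $r_0$. So
$c\le g-g^3l(1-g^2)/\Delta\le g-g^3l$. Since $1-h\le l/(1+g)$, it follows that
$c-gh\le gl\{(1+g)^{-1}-g^2\}$.

If $c\le gh$, then (7.1) is clear. Otherwise
\[ (1+c)^2-(1+gh)^2\le2(1+g)(c-gh)\le2g(1-g^2-g^3)\,l\le(1-g^2)\,l, \]
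because $1-g^2-2g(1-g^2-g^3)=(1-g-g^2)^2+g^4$. \eop

\pf{Proof of Theorem 5.1:}
(i) Choose $s_0>0$ with $\chi(s_0)=0$. The uniform law on the vertices of a regular simplex
inscribed in $z'z=s_0$ has $\int\Phi=0$. So the uniform law $Q$ on $p$ of the vertices has
$\gamma(Q)\le1/p$. The smooth laws $Q*N(0,I/k)$, projected onto the hyperplane through those
vertices, converge to $Q$. Theorem 3.1 gives the claim.

(ii) Take $P$ spherical, with $\tilde x$ and $R$ as in Theorem 4.2. Let $W=(1+\sigma^2R^2)^{-1}$,
where $\sigma$ is now chosen so that $EW=1/p$. The variable $W$ lies in $(0,1)$ and is not
constant. Put $K=p+1$ and $\tau=1/(1+s)$. For polynomials $g_1,g_2$ and small $\theta>0$, consider
\[ w=K\tau\{1+\theta g_1(\tau)\},\qquad u=K\tau,\qquad v=1+\theta g_2(\tau). \tag{7.2} \]
For $y\in[0,1]$ write $y^*=(1-y)W$, and define
\[ \Lambda(y)=2Ky\{(1-y)g_1(y)-pE\,y^*g_1(y^*)\}-(1-Ky)\{g_2(y)+pE\,g_2(y^*)\}. \]

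{\it Step 1: the polynomials can be chosen so that $\Lambda<0$ on $[0,1]$.}
The functions $\Lambda$ form a linear subspace of $C[0,1]$. Suppose it contains no strictly negative
function. By the Hahn--Banach and Riesz theorems, there is then a random variable $y$ in $[0,1]$,
independent of $W$, with $E\Lambda(y)=0$ for all $g_1,g_2$. The choices $(g_1,g_2)=(0,1)$ and
$(\tau^{k-1},0)$ give
\[ E\,y^k(1-y)=p\,EW^k\,E\,y(1-y)^k,\qquad k\ge0. \tag{7.3} \]
The choice $(0,\tau^k)$, together with (7.3), gives
\[ E\,y^k=EW^k\,E(1-y)^k,\qquad k\ge0. \tag{7.4} \]

These equations determine all moments of $W$ from $EW^2$. Indeed, (7.3) with $k=0$ gives $Ey=1/K$,
and (7.4) with $k=2$ gives $Ey^2$. For $k\ge2$, the coefficient of $Ey^{k+1}$ in (7.3) is
$\pm\{1+(-1)^kpEW^k\}$. It is nonzero because $pEW^k<pEW=1$. So (7.3) determines $Ey^{k+1}$, and then
(7.4) determines $EW^{k+1}$.

Equations (7.3) and (7.4) also hold when $(y,y^*,1-y-y^*)$ is Dirichlet with parameters
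$(\beta,\beta,(p-1)\beta)$. In that case $y$ and $y^*$ are exchangeable, and $W=y^*/(1-y)$ is
independent of $y$ with law ${\rm Beta}(\beta,(p-1)\beta)$. As $\beta$ varies, the second moment of
this law takes every value in $(1/p^2,1/p)$, an interval that contains our $EW^2$. Our $W$ must
therefore have a beta distribution. (See Seshadri and Weso{\l}owski, 2003, for related
characterizations.) This is impossible, since $EW^{-k}<\infty$ for every $k$.

{\it Step 2: a test function.}
Fix $g_1,g_2$ from Step 1. For $0\le\alpha\le\pi/2$ put $y=\sin^2\alpha$,
$c=2\sin\alpha\cos\alpha\,e_1$ and $C=(1-y)e_1e_1'-yI$. For the weights (7.2), direct calculation
gives $\varphi_{c,C}=G_\alpha+\theta D_\alpha$, where
\begin{align*}
 G_\alpha&=K\tau\,(\sin\alpha+z_1\cos\alpha)^2-1,\\
 D_\alpha&=2K\sin\alpha\cos\alpha\;z_1\tau g_1(\tau)-(1-Ky)g_2(\tau).
\end{align*}
Both are jointly continuous on $[0,\pi/2]\times\Rb$, and $-1\le G_\alpha\le p$. After an orthogonal
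transformation, each $Q\in\partial P$ has $G_\alpha=-1$ almost surely for some $\alpha$. For type (a)
take $\tan\alpha=a$, and for type (b) take $\alpha=\pi/2$.

Suppose $\delta^*(P)\le1/K$ along a sequence $\theta_j\downarrow0$. By (3.2) and Lemma 3.1.ii, there are
$Q_j\in\partial P$ and $H_j$ such that $F_j=(pQ_j+H_j)/K$ has $\int\Phi\,dF_j=0$ for the weights with
$\theta=\theta_j$. Choose the coordinates and $\alpha_j$ as above. Then $\int G_{\alpha_j}dF_j\le0$, and
hence $\int D_{\alpha_j}dF_j\ge0$. Pass to subsequential limits $Q\in\partial P$, $H$ and $\alpha$. The
law $F=(pQ+H)/K$ satisfies the equations with $\theta=0$, and
\[ \int G_\alpha\,dQ=-1,\qquad\int G_\alpha\,dH=p,\qquad\int D_\alpha\,dF\ge0. \tag{7.5} \]

{\it Step 3: identification of the limit.}
By (7.5), $G_\alpha=p$ almost surely under $H$. So $H$ is the point mass at $e_1\cot\alpha$, or is carried
by $\pm\infty e_1$ if $\alpha=0$. In either case $\tau=y$, and
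\[ \int D_\alpha\,dH=2Ky(1-y)g_1(y)-(1-Ky)g_2(y). \]
We claim that
\[ \int D_\alpha\,dQ=-2Ky\,E\,y^*g_1(y^*)-(1-Ky)E\,g_2(y^*). \tag{7.6} \]
If $\alpha=\pi/2$, then $\tau=0$ under $Q$ and $y^*=0$, so (7.6) holds.

Let $\alpha<\pi/2$. The trace equation gives $\int\tau\,dF=1/K$. Since $y<1$, $Q$ is not of type (b). It
is therefore of type (a), and by (7.5) it is carried by $z_1=-\tan\alpha$. Under $Q$ put
$\zeta=(1,z_2\cos\alpha,\ldots,z_p\cos\alpha)'$, so that $\tau=(1-y)/|\zeta|^2$. The law $H$ contributes
nothing to $\int wz_i\,dF$ or $\int uz_iz_j\,dF$ for $i,j\ge2$. The corresponding equations, with the
fact that $\zeta\zeta'/|\zeta|^2$ has trace one, give
\[ E\,\zeta\zeta'/|\zeta|^2=I/p. \]
The vector $\omega=(1,\sigma\tilde x')'$ satisfies the same equation. After a rotation of $x$ we have
$\zeta=\Gamma\omega$, where $\Gamma$ has first row $e_1'$ and must be nonsingular. For a law giving no mass
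to proper linear subspaces, this equation determines $\Gamma'\Gamma$ up to a scalar. That is the
uniqueness theorem for Tyler's scatter functional (Tyler, 1987; D\"umbgen and Tyler, 2005). Hence
$\Gamma'\Gamma\propto I$, and the first row shows that $\Gamma$ is orthogonal. Thus $\tau=(1-y)W=y^*$, which
proves (7.6).

It follows that $K\int D_\alpha\,dF=\Lambda(y)<0$, contradicting (7.5). So $\delta^*(P)>1/(p+1)$ for all
small $\theta>0$.

For small $\theta$ the weights (7.2) satisfy Condition 2.1, $w$ and $u$ are decreasing, and $\psi$ is
increasing. Replacing $v$ by $v+c_0\chi$, with $c_0\ne1/p$, does not change the solutions of (2.1). Fix a
small $c_0\ne0$ and then take $\theta$ small. The new $v$ satisfies Condition 2.1. It is increasing if
$c_0>0$ and decreasing if $c_0<0$. \eop

\medskip
\centerline{\sc References}
\medskip

Donoho, D.L. and Huber, P.J. (1983). The notion of breakdown point. In {\it A Festschrift for
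Erich L. Lehmann}, 157--184. Wadsworth, Belmont, CA.

D\"umbgen, L. and Tyler, D.E. (2005). On the breakdown properties of some multivariate
M-functionals. {\it Scand.\ J.\ Statist.} {\bf 32}, 247--264.

Hettmansperger, T.P. and Randles, R.H. (2002). A practical affine equivariant multivariate
median. {\it Biometrika} {\bf 89}, 851--860.

Huber, P.J. (1981). {\it Robust Statistics}. Wiley, New York.

Kent, J.T. and Tyler, D.E. (1991). Redescending $M$-estimates of multivariate location and
scatter. {\it Ann.\ Statist.} {\bf 19}, 2102--2119.

Kent, J.T., Tyler, D.E. and Vardi, Y. (1994). A curious likelihood identity for the multivariate
$t$-distribution. {\it Comm.\ Statist.\ Simulation Comput.} {\bf 23}, 441--453.

Maronna, R.A. (1976). Robust $M$-estimators of multivariate location and scatter.
{\it Ann.\ Statist.} {\bf 4}, 51--67.

Nikai, S., Goto, Y. and Tsukuda, K. (2026). Robust $M$-estimation of scatter matrices via
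precision structure shrinkage. arXiv:2601.11099.

Seshadri, V. and Weso{\l}owski, J. (2003). Constancy of regressions for beta distributions.
{\it Sankhy\=a} {\bf 65}, 284--291.

Seymour, P.D. and Zaslavsky, T. (1984). Averaging sets: a generalization of mean values and
spherical designs. {\it Adv.\ Math.} {\bf 52}, 213--240.

Stahel, W.A. (1981). {\it Breakdown of covariance estimators.} Research Report 31, E.T.H., Z\"urich.

Tyler, D.E. (1986). Breakdown properties of the $M$-estimators of multivariate scatter.
Technical report, Rutgers University. arXiv:1406.4904.

Tyler, D.E. (1987). A distribution-free $M$-estimator of multivariate scatter.
{\it Ann.\ Statist.} {\bf 15}, 234--251.

Tyler, D.E. and Yi, M. (2020). Breakdown points of penalized and hybrid M-estimators of
covariance. arXiv:2003.00078.

\end{document}
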